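\documentclass[draftclsnofoot,onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\tenn}{{\otimes n}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\Rloc}{R_{\mathrm{loc}}}
\newcommand{\hsig}{\hat{\sigma}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Visible Compression of Mixed States Requires Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal rate for visible compression of a mixed-state source is known only through regularized formulas, and it has been open whether the regularization is needed. We show that it is. There is a finite source for which no finite block length makes the formulas exact, with or without shared randomness. This follows from an embedding theorem. To every bipartite state we associate a source whose rate with shared randomness equals a known constant plus the entanglement cost of the state, up to an arbitrarily small error. Its unassisted rate equals the same constant plus the regularized entanglement of purification, with the same accuracy. Any method of evaluating compression rates therefore evaluates these two quantities. We also determine, up to an additive constant, the rates of explicit sources in dimension $d$ that have Holevo information $\log q$ but need $(1-1/q)\log d$ qubits per signal, even with shared randomness and a letterwise error criterion. The main tool is a relative-entropy decoupling theorem in which the input state may depend on the random isometry applied to it.
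\end{abstract}

\section{Introduction}

Visible compression of a quantum source is the following task. A memoryless source draws labels $x_1,\dots,x_n$ and shows them to a sender. A receiver has to produce the state $\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$, and the cost is the number of qubits sent per label. For pure signals the answer is the entropy of the average state \cite{schumacher}. The mixed-state problem was formulated by Horodecki \cite{horodecki98} and by Barnum, Caves, Fuchs, Jozsa and Schumacher \cite{barnum}, who proved that the Holevo information $\chi$ is a lower bound. Its blind version, in which the sender receives the states and not the labels, has a single-letter solution due to Koashi and Imoto \cite{koashi}. No such solution is known for the visible version.

Work on the visible version falls into two groups, according to whether the parties share randomness. Without assistance, Horodecki \cite{horodecki00} expressed the rate as a limit over block lengths. Hayashi \cite{hayashi} identified it with the regularized entanglement of purification \cite{terhal} of the classical-quantum state that describes the source. He asked whether the rate can be characterized without a limit, and noted that additivity of that quantity would achieve this. The entanglement of purification was recently shown not to be additive \cite{krohn}, following numerical evidence in \cite{chen}. This does not by itself decide the question for classical-quantum states. With shared randomness, commuting signals can be compressed to the rate $\chi$ \cite{dur,winter02}, and it was long conceivable that all signals can. Polloreno \cite{polloreno} recently proved that the rate equals $\chi$ exactly when the quantum parts of the Koashi--Imoto decomposition are pure. His criterion leaves open the value of the rate for the other sources.

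In this work, we show that the limit cannot be removed from the formula in either setting. We first give a regularized formula for the rate with shared randomness (Theorem \ref{thm-coding}). Our main result (Theorem \ref{thm-embed}) then turns any bipartite state into a source on which the two compression functionals reproduce the entanglement of formation and the entanglement of purification. The approximation holds for all block lengths at once. Evaluating compression rates is therefore at least as hard as evaluating the entanglement cost (Corollary \ref{cor-cost}). Combined with the non-additivity theorems of \cite{hastings,shor,krohn}, the embedding gives one source for which every finite block length overestimates both rates (Corollary \ref{cor-reg}). We also show that the Holevo bound can miss the rate by almost the whole logarithm of the dimension (Theorem \ref{thm-gap}).

Our approach is related to the soft covering work of He and Pradhan \cite{he}, which builds on \cite{atif}. They measure the purifying system to split a state into low-rank pieces, and they control the construction by a decoupling theorem \cite{dupuis} stated in relative entropy. We use the first idea, and the second has a counterpart here. Measuring the system that purifies the decoder's output gives the converse in Theorem \ref{thm-coding}. A decoupling error measured in relative entropy is exactly a deficit of conditional entropy, so it can be subtracted directly from a compression rate. The new difficulty is that a visible encoder sees the label before choosing its state. We therefore need decoupling for inputs that depend on the random isometry, and Theorem \ref{thm-decouple} provides it.

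Section \ref{sec-prelim} collects definitions and known facts. Section \ref{sec-results} formulates the problem and states the results. The decoupling theorem is proved in Section \ref{sec-decouple} and the compression results in Section \ref{sec-compress}. Two routine proofs are given in the Appendix.

\section{Preliminaries}\label{sec-prelim}

All systems have finite dimension and all alphabets are finite. We write $|A|$ for the dimension of $A$, $\pi_A$ for its maximally mixed state, and $\psi$ for $\proj{\psi}$. Logarithms are to base $2$. The symbols $H$, $I$ and $D$ denote entropy, mutual information and relative entropy. Identity factors in tensor products are omitted. We often use the identity
\begin{equation}\label{deficit}
D(\sigma_{LF}\|\pi_L\otimes\sigma_F)=\log|L|-H(L|F)_\sigma .
\end{equation}

\subsection{Useful definitions}

\begin{definition}[Entanglement of formation and of purification]
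For a state $\rho$ on $AC$, let
$$ E_F(\rho)=\min\sum_v\lambda_v H(\tr_A\varphi_v),\qquad E_P(\rho)=\inf H(CF)_\tau . $$
The minimum is over decompositions $\rho=\sum_v\lambda_v\varphi_v$ into pure states, and the infimum is over extensions $\tau_{ACF}$ of $\rho$. We write $E_C(\rho)=\lim_n\frac1nE_F(\rho^\tenn)$ and $E_P^\infty(\rho)=\lim_n\frac1nE_P(\rho^\tenn)$.
\end{definition}

Both $E_F$ and $E_P$ are at most $\log|A|$. The quantity $E_C$ is the entanglement cost \cite{hht}.

\begin{definition}[Source]
A source $\mE=\{p_x,\rho_x\}_{x\in\mX}$ consists of a distribution $p$ and states $\rho_x$ on a system $B$. We put $\rho_{XB}=\sum_xp_x\proj{x}\otimes\rho_x$ and $\chi(\mE)=I(X;B)_\rho$. The product $\mE_1\otimes\mE_2$ emits independent signals from $\mE_1$ and $\mE_2$.
\end{definition}

\begin{definition}[Compression functionals]\label{def-PK}
For a source $\mE$, let
$$ P(\mE)=\inf H\Big(\sum_xp_x\eta_x\Big),\qquad K(\mE)=\inf I(X;BV). $$
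The first infimum is over systems $F$ and extensions $\eta_x$ of $\rho_x$ to $BF$. The second is over decompositions $\rho_x=\sum_vp(v|x)\psi_{x,v}$ into pure states, evaluated on $\sum_{x,v}p_xp(v|x)\proj{x}\otimes\psi_{x,v}\otimes\proj{v}$.
\end{definition}

Since the states $\psi_{x,v}$ are pure,
\begin{equation}\label{K-split}
I(X;BV)=I(X;V)+H(B|V).
\end{equation}
Dephasing $X$ in an extension of $\rho_{XB}$ does not change $H(BF)$, so $P(\mE)=E_P(\rho_{XB})$. Product choices show that $P$ and $K$ are subadditive. Hence $\frac1nP(\mE^\tenn)$ and $\frac1nK(\mE^\tenn)$ converge to their infima over $n$.

\subsection{Useful lemmas}

\begin{lemma}[Continuity of conditional entropy {\cite[Lem.~2]{winter16}}]\label{lem-cont}
If $\rho,\sigma$ are states on $JG$ with $\frac12\|\rho-\sigma\|_1\le\delta\le1$, then
$$ |H(J|G)_\rho-H(J|G)_\sigma|\le2\delta\log|J|+(1+\delta)h\Big(\frac{\delta}{1+\delta}\Big)\le2\delta\log|J|+2\sqrt\delta . $$
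\end{lemma}

Here $h$ is the binary entropy, and the last step uses $h(t)\le2\sqrt{t(1-t)}$. The next statement is Uhlmann's theorem combined with the Fuchs--van de Graaf inequalities; see \cite{wilde}.

\begin{lemma}[Correcting a marginal]\label{lem-uhlmann}
Let $\eta$ be a state on $BG$ with $\frac12\|\eta_B-\rho_B\|_1\le\delta$. Then $\rho_B$ has an extension $\eta'$ to $BG$ with $\frac12\|\eta-\eta'\|_1\le\sqrt{2\delta}$. If $\eta$ is pure and $|G|\ge|B|$, then $\eta'$ can be chosen pure.
\end{lemma}

The following two theorems are used only in Corollary \ref{cor-reg}.

\begin{lemma}[Known failures of additivity]\label{lem-nonadd}
(a) \cite{hastings,shor} There are bipartite states with $E_F(\rho_1\otimes\rho_2)<E_F(\rho_1)+E_F(\rho_2)$.
(b) \cite{krohn} There are bipartite states with $E_P(\rho_3\otimes\rho_4)<E_P(\rho_3)+E_P(\rho_4)$.
\end{lemma}

Given sources $\mE_j$ on $B_j$ and a distribution $\lambda$, the flagged source $\bigoplus_j\lambda_j\mE_j$ first draws $j$ according to $\lambda$. It then emits a signal of $\mE_j$ in the $j$th summand of $\bigoplus_jB_j$. The label includes $j$.

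\begin{lemma}[Flagged sources]\label{lem-flag}
For $f\in\{P,K\}$, we have $f\big(\bigoplus_j\lambda_j\mE_j\big)=H(\lambda)+\sum_j\lambda_jf(\mE_j)$.
\end{lemma}

Lemma \ref{lem-flag} is proved in Appendix \ref{app-flag}.

\section{Main Results}\label{sec-results}

Section \ref{sec-main-dec} describes a random isometry and states its decoupling property. Section \ref{sec-main-comp} formulates visible compression and gives our results for it. Section \ref{sec-main-compare} compares them with earlier work.

\subsection{Decoupling with Dependent Inputs}\label{sec-main-dec}

Fix integers $a,q\ge2$ and $m\ge1$, and systems $A$, $J$, $S$ of dimensions $a$, $q$, $m$. Let $\mathsf X,\mathsf Z$ be the shift and phase operators on $A$. Let $W\colon A\to SA$ be uniformly distributed over the isometries
$$ \pm\ket{s}\otimes\mathsf X^i\mathsf Z^j,\qquad s\in\{1,\dots,m\},\quad i,j\in\mathbb Z_a . $$
We call $s$ the position of $W$. For every state $\tau$ on $AF$,
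\begin{equation}\label{twirl}
\E W=0,\qquad \E\,W\tau W^\dagger=\pi_{SA}\otimes\tau_F .
\end{equation}
Let $X=(W_1,\dots,W_q)$ consist of $q$ independent copies of $W$. For a value $x=(w_1,\dots,w_q)$, define the isometry
\begin{equation}\label{Tx}
T_x=\frac1{\sqrt q}\sum_{k=1}^q\ket{k}_J\otimes w_k\colon A\to L:=JSA,\qquad N:=|L|=qma .
\end{equation}
For $n$ independent labels we write $T_{x^n}=T_{x_1}\otimes\dots\otimes T_{x_n}$.

If a state on $AF$ is chosen before $X$ is drawn, then averaging over $T_X$ decouples $L$ from $F$ exactly. The next theorem allows the state to be chosen afterwards. Only a fraction $2/q$ of the information that it holds about $X$ can be turned into an entropy deficit.

\begin{theorem}[Decoupling with dependent inputs]\label{thm-decouple}
Let $\log m=4q^{10}$. For every $n$, every system $F$ and every family of states $\tau_{x^n}$ on $A^nF$, the state $\sigma_{L^nF}=\E\,T_{X^n}\tau_{X^n}T_{X^n}^\dagger$ satisfies
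$$ D\big(\sigma_{L^nF}\,\|\,\pi_L^\tenn\otimes\sigma_F\big)\le\frac2q\big(n+I(X^n;A^nF)_\tau\big), $$
where the mutual information is that of $\E\,\proj{X^n}\otimes\tau_{X^n}$.
\end{theorem}

The bound does not involve $|F|$ or $a$. It is proved in Section \ref{sec-decouple}.

\subsection{Visible Compression}\label{sec-main-comp}

\begin{definition}[Visible code]
An $(n,\Theta)$ code for $\mE$ consists of a seed $U$ independent of $X^n$, states $\mu_{x^n,u}$ on a message system of dimension $\Theta$, and channels $\Lambda_u$ from that system to $B^n$. Its output is $\omega_{x^n}=\E_U\Lambda_U(\mu_{x^n,U})$, and we put $\omega_{X^nB^n}=\E\,\proj{X^n}\otimes\omega_{X^n}$. Its global and local errors are, respectively,
$$ \frac12\big\|\omega_{X^nB^n}-\rho_{XB}^\tenn\big\|_1\qquad\text{and}\qquad\frac12\Big\|\frac1n\sum_{i=1}^n\omega_{X_iB_i}-\rho_{XB}\Big\|_1 . $$
The code is unassisted if $U$ is constant.
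\end{definition}

\begin{definition}[Compression rates]
A rate $r$ is achievable if, for every $\delta>0$ and all large $n$, some $(n,\Theta)$ code has $\log\Theta\le n(r+\delta)$ and error at most $\delta$. The infimum of achievable rates is denoted by $R_0$ for unassisted codes with global error, by $\Rcr$ for all codes with global error, and by $\Rloc$ for all codes with local error.
\end{definition}

Clearly $\Rloc\le\Rcr\le R_0$. The theorem of Horodecki and Hayashi \cite{horodecki00,hayashi} states that
\begin{equation}\label{HH}
R_0(\mE)=\lim_{n\to\infty}\frac1nP(\mE^\tenn).
\end{equation}
We need its counterpart for shared randomness.

\begin{theorem}[Rate with shared randomness]\label{thm-coding}
For every source, $\Rcr(\mE)=\lim_{n\to\infty}\frac1nK(\mE^\tenn)$.
\end{theorem}

The proof is in Section \ref{sec-coding}. At $n=1$ the formula describes the natural scheme: simulate the classical channel $p(v|x)$, then apply Schumacher compression conditioned on $V$. By \eqref{K-split}, $K(\mE)$ equals the true rate $\chi$ for pure sources and for commuting sources. It is thus the obvious candidate for a single-letter answer.

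We now embed bipartite states into sources. For a state $\rho$ on $AC$, let $\mE_\rho$ be the source on $B=LC$ with the label $X$ of Section \ref{sec-main-dec} and the signals
\begin{equation}\label{Erho}
\rho_x=T_x\,\rho\,T_x^\dagger .
\end{equation}
By \eqref{twirl} its average state is $\pi_L\otimes\rho_C$, so
\begin{equation}\label{chi}
\chi(\mE_\rho)=\log N+H(C)_\rho-H(AC)_\rho .
\end{equation}

\begin{theorem}[Embedding]\label{thm-embed}
Let $\log m=4q^{10}$ and $\epsilon=\frac2q(1+2\log a)$. Let $\rho_i$ be a state on $AC_i$ for $i=1,\dots,n$, and put $\boldsymbol\rho=\bigotimes_i\rho_i$ and $\boldsymbol\mE=\bigotimes_i\mE_{\rho_i}$. Then
\begin{align}
E_F(\boldsymbol\rho)-n\epsilon&\le K(\boldsymbol\mE)-n\log N\le E_F(\boldsymbol\rho),\label{embed-K}\\
E_P(\boldsymbol\rho)-n\epsilon&\le P(\boldsymbol\mE)-n\log N\le E_P(\boldsymbol\rho).\label{embed-P}
\end{align}
\end{theorem}

Theorem \ref{thm-embed} is proved in Section \ref{sec-embed}. The source $\mE_\rho$ does not depend on $n$, and $\epsilon\to0$ as $q\to\infty$. Taking all $\rho_i$ equal and using \eqref{HH} and Theorem \ref{thm-coding} gives the following.

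\begin{corollary}[Compression rates determine the entanglement cost]\label{cor-cost}
With $m$ and $\epsilon$ as in Theorem \ref{thm-embed}, every state $\rho$ on $AC$ satisfies
$$ E_C(\rho)-\epsilon\le\Rcr(\mE_\rho)-\log N\le E_C(\rho),\qquad
E_P^\infty(\rho)-\epsilon\le R_0(\mE_\rho)-\log N\le E_P^\infty(\rho). $$
\end{corollary}

In particular, an algorithm that approximates $\Rcr$ to any given precision yields one for $E_C$. The same holds for $R_0$ and $E_P^\infty$. Our next result answers the question of regularization.

\begin{corollary}[No finite block length suffices]\label{cor-reg}
There is a finite source $\mE$ such that, for every $n\ge1$,
$$ \Rcr(\mE)<\frac1nK(\mE^\tenn)\qquad\text{and}\qquad R_0(\mE)<\frac1nP(\mE^\tenn)=\frac1nE_P(\rho_{XB}^\tenn). $$
\end{corollary}

The proof is in Section \ref{sec-reg}. The first inequality uses part (a) of Lemma \ref{lem-nonadd}, and the second uses part (b).

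Finally, the simplest instance of \eqref{Erho} can be solved up to a constant. Let $\mG_{q,a}$ be the source obtained with $m=1$, trivial $C$ and $\rho=\pi_A$. Its signals are normalized projectors of rank $a$ in dimension $qa$.

\begin{theorem}[Sources far from the Holevo bound]\label{thm-gap}
For all $q,a\ge2$, we have $\chi(\mG_{q,a})=\log q$ and
$$ \Big(1-\frac1q\Big)\log a\;\le\;\Rloc(\mG_{q,a})\;\le\;\Rcr(\mG_{q,a})\;\le\;\Big(1-\frac1q\Big)\log a+\log q . $$
\end{theorem}

Theorem \ref{thm-gap} is proved in Section \ref{sec-gap}.

\subsection{Comparison with Earlier Bounds}\label{sec-main-compare}

Polloreno's criterion \cite{polloreno} decides whether $\Rcr-\chi$ vanishes. Theorem \ref{thm-gap} determines how large it can be. For $q=2$, one bit of Holevo information coexists with a rate of $\frac12\log d+O(1)$, where $d$ is the dimension. For $a=2^q$, we have $d=q2^q$ and
$$ \Rloc-\chi\ge q-1-\log q\ge\log d-2\log\log d-1 . $$
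No source has a rate above $\log d$, so this is optimal to leading order. For the sources $\mE_\rho$, equation \eqref{chi} and Corollary \ref{cor-cost} identify the gap $\Rcr-\chi$, within $\epsilon$, as the excess of the entanglement cost over the coherent information.

Incompressibility of a single signal was shown in \cite{hadiashar,kundu}. Those bounds concern one copy, and they do not carry over unchanged to long blocks with shared randomness. For example, the upper bound in Theorem \ref{thm-gap} shows that the projectors of half rank in $\mG_{2,a}$ can be compressed to about half of their qubits.

\section{Decoupling with Dependent Inputs}\label{sec-decouple}

We start with $n=1$. Given states $\tau_x$ on $AF$, put $\bar\tau=\E\,\tau_X$ and $\iota=I(X;AF)_\tau$. By \eqref{Tx},
\begin{equation}\label{blocks}
\sigma=\frac1q\sum_{k,l}\ket{k}\bra{l}\otimes\sigma_{kl},\qquad\sigma_{kl}:=\E\,W_k\tau_XW_l^\dagger .
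\end{equation}
Let $\hsig=\frac1q\sum_k\proj{k}\otimes\sigma_{kk}$ be the state obtained by dephasing $J$. The states $\sigma$, $\hsig$ and $\sigma_{kk}$ all have the marginal $\bar\tau_F$ on $F$.

\begin{lemma}[Block estimates]\label{lem-blocks}
(a) For every $m\ge1$, we have $\sum_kD(\sigma_{kk}\|\pi_{SA}\otimes\bar\tau_F)\le\iota$.

(b) For $m\ge2$ and $k\ne l$, we have $\|\sigma_{kl}\|_1^2\le(1+\iota)/\log m$.
\end{lemma}

\begin{proof}
(a) Let $\tau^{(k)}_w=\E[\tau_X\,|\,W_k=w]$. By \eqref{twirl} and the joint convexity of relative entropy,
$$ D(\sigma_{kk}\|\pi_{SA}\otimes\bar\tau_F)
=D\big(\E\,W\tau^{(k)}_WW^\dagger\,\big\|\,\E\,W\bar\tau W^\dagger\big)
\le\E\,D(\tau^{(k)}_W\|\bar\tau)=I(W_k;AF). $$
The $W_k$ are independent, so $I(W_k;AF)\le I(W_k;AF|W_1\cdots W_{k-1})$. The chain rule gives $\sum_kI(W_k;AF)\le\iota$.

(b) Choose a unitary $O$ on $SAF$ with $\|\sigma_{kl}\|_1=|\tr[O\sigma_{kl}]|$. Let $s_l$ be the position of $W_l$, and let $\Pi_s$ be the projector $\proj{s}$ on $S$. Then $W_l=\Pi_{s_l}W_l$, and
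\begin{align*}
\|\sigma_{kl}\|_1^2
&=\Big|\E\tr\big[\tau_X^{1/2}W_l^\dagger\,\Pi_{s_l}OW_k\tau_X^{1/2}\big]\Big|^2\\
&\le\E\tr\big[\Pi_{s_l}\,OW_k\tau_XW_k^\dagger O^\dagger\big]=:g .
\end{align*}
Here we used Jensen's inequality, the Cauchy--Schwarz inequality and $\|W_l\tau_X^{1/2}\|_2=1$.

The number $g$ is the probability that an observer who holds $W_k$ and $AF$ guesses $s_l$ by applying $OW_k$ and measuring $S$. The position $s_l$ is uniform on $m$ values and independent of $W_k$. Fano's inequality and data processing therefore give
$$ g\log m-1\le I(s_l;W_kAF)=I(s_l;AF|W_k)\le\iota . \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decouple}]
The proof has two steps. The first treats $n=1$. By \eqref{deficit} and Lemma \ref{lem-blocks}(a),
\begin{equation}\label{two-terms}
D(\sigma\|\pi_L\otimes\bar\tau_F)
=H(\hsig)-H(\sigma)+\frac1q\sum_kD(\sigma_{kk}\|\pi_{SA}\otimes\bar\tau_F)
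\le H(\hsig)-H(\sigma)+\frac\iota q .
\end{equation}
Let $\delta=\frac12\|\sigma-\hsig\|_1\le1$. Lemma \ref{lem-blocks}(b) and the triangle inequality give
$$ \delta\le\frac1{2q}\sum_{k\ne l}\|\sigma_{kl}\|_1\le\frac q2\sqrt{\frac{1+\iota}{\log m}} . $$
The states $\sigma$ and $\hsig$ agree on $SAF$. Their entropy difference is thus a difference of conditional entropies of $J$ alone, and
\begin{align*}
H(\hsig)-H(\sigma)&=H(J|SAF)_{\hsig}-H(J|SAF)_\sigma
\overset{a}{\le}2\delta\log q+2\sqrt\delta
\overset{b}{\le}2q\sqrt\delta\\
&\le\sqrt2\,q^{3/2}\Big(\frac{1+\iota}{\log m}\Big)^{1/4}
\overset{c}{=}\frac{(1+\iota)^{1/4}}q\le\frac{1+\iota}q .
\end{align*}
Here $(a)$ is Lemma \ref{lem-cont}, $(b)$ uses $\delta\le\sqrt\delta$ and $1+\log q\le q$, and $(c)$ uses $\log m=4q^{10}$. The dimension that enters $(a)$ is $q$ and not $N$, which is why a large $m$ helps. Together with \eqref{two-terms} and \eqref{deficit}, this proves
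\begin{equation}\label{one-letter}
H(L|F)_\sigma\ge\log N-\frac2q\big(1+I(X;AF)_\tau\big).
\end{equation}

The second step treats general $n$. Put $F_i=X_{<i}A_{<i}F$, where $X_{<i}$ is a classical register holding the first $i-1$ labels. Define states on $A_iF_i$ by
$$ \tau^{[i]}_x=\E\big[\proj{X_{<i}}\otimes\tr_{A_{>i}}\tau_{X^n}\ \big|\ X_i=x\big], $$
and let $\sigma^{[i]}=\E\,T_{X_i}\tau^{[i]}_{X_i}T_{X_i}^\dagger$. The marginal of $\sigma$ on $L_iL_{<i}F$ is obtained from $\sigma^{[i]}$ by a channel on $F_i$. This channel applies $T_{X_j}$ to $A_j$ for each $j<i$ and then discards $X_{<i}$. Hence
\begin{align*}
H(L_i|L_{<i}F)_\sigma&\overset{a}{\ge}H(L_i|F_i)_{\sigma^{[i]}}
\overset{b}{\ge}\log N-\frac2q\big(1+I(X_i;X_{<i}A_{\le i}F)_\tau\big)\\
&\overset{c}{\ge}\log N-\frac2q\big(1+I(X_i;A^nF|X_{<i})_\tau\big),
\end{align*}
where $(a)$ is data processing, $(b)$ is \eqref{one-letter}, and $(c)$ uses the independence of the labels and data processing. Summing over $i$ gives
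\begin{equation}\label{n-letter}
H(L^n|F)_\sigma\ge n\log N-\frac2q\big(n+I(X^n;A^nF)_\tau\big),
\end{equation}
which is the claim by \eqref{deficit}.
\end{proof}

\section{Visible Compression}\label{sec-compress}

\subsection{Rate with Shared Randomness}\label{sec-coding}

\begin{proof}[Proof of Theorem \ref{thm-coding}]
The direct part combines standard protocols and is given in Appendix \ref{app-direct}. For the converse, take an $(n,\Theta)$ code with global error $\delta\le\frac12$. We may assume that every $\mu_{x^n,u}$ is pure. Indeed, we can draw an eigenvector of each of these finitely many states in advance and append all the draws to the seed.

Let $Y_u$ be an isometry from the message system to $B^nF$ that dilates $\Lambda_u$. Measure $F$ in a fixed basis $\{\ket{f}\}$, and let $V=(U,f)$. The unnormalized output vectors are
$$ \ket{\zeta_{x^n,v}}=\sqrt{\Pr[U=u]}\;\bra{f}Y_u\ket{\mu_{x^n,u}},\qquad\sum_v\zeta_{x^n,v}=\omega_{x^n}. $$
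They decompose each $\omega_{x^n}$ into pure states. The pair $B^nV$ is produced from the message and the seed, and the seed is independent of $X^n$. Thus $I(X^n;B^nV)\le\log\Theta$ for this decomposition.

It remains to pass from $\omega_{x^n}$ to $\rho_{x^n}=\bigotimes_i\rho_{x_i}$. Add unused symbols so that $V$ has at least $|B|^n$ values. The vector $\sum_v\ket{\zeta_{x^n,v}}\ket{v}$ purifies $\omega_{x^n}$. By Lemma \ref{lem-uhlmann} and the concavity of the square root, the states $\rho_{x^n}$ have purifications in the same space at average trace distance at most $\sqrt{2\delta}$ from these vectors. Measuring $V$ on the new purifications gives a decomposition that is admissible in Definition \ref{def-PK}.

The two resulting states on $X^nB^nV$ are within trace distance $\sqrt{2\delta}$ and have the same marginal on $X^n$. Lemma \ref{lem-cont}, applied to $H(X^n|B^nV)$, yields
$$ K(\mE^\tenn)\le\log\Theta+2n\sqrt{2\delta}\,\log|\mX|+2 . $$
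Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\subsection{Embedding of Bipartite States}\label{sec-embed}

\begin{proof}[Proof of Theorem \ref{thm-embed}]
Write $C^n=C_1\cdots C_n$, so that $B^n=L^nC^n$. The signals of $\boldsymbol\mE$ are $T_{x^n}\boldsymbol\rho\,T_{x^n}^\dagger$.

We first prove the upper bounds. Take a decomposition $\boldsymbol\rho=\sum_v\lambda_v\varphi_v$ attaining $E_F(\boldsymbol\rho)$. Choose $p(v|x^n)=\lambda_v$ and $\ket{\psi_{x^n,v}}=T_{x^n}\ket{\varphi_v}$. By \eqref{K-split} and subadditivity of entropy,
$$ K(\boldsymbol\mE)\le H(L^nC^n|V)\le n\log N+H(C^n|V)=n\log N+E_F(\boldsymbol\rho). $$
Similarly, any extension $\tau$ of $\boldsymbol\rho$ to $A^nC^nF$ gives extensions $T_{x^n}\tau T_{x^n}^\dagger$ of the signals. Their average has entropy at most $n\log N+H(C^nF)_\tau$. This proves the upper bound in \eqref{embed-P}.

Next we prove the lower bound in \eqref{embed-K}. Consider any admissible decomposition of the signals. A vector $\ket{\psi_{x^n,v}}$ with $p(v|x^n)>0$ lies in the support of its signal, and so equals $T_{x^n}\ket{\varphi_{x^n,v}}$ for a unit vector on $A^nC^n$. For each $x^n$, we then have $\sum_vp(v|x^n)\varphi_{x^n,v}=\boldsymbol\rho$. Put
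$$ \tau_{x^n}=\sum_vp(v|x^n)\,\varphi_{x^n,v}\otimes\proj{v},\qquad t=I(X^n;V)+H(C^n|V). $$
The isometries do not act on $C^nV$, so $t$ is the same before and after they are applied. It satisfies
\begin{align}
t&\ge H(C^n|VX^n)\ge E_F(\boldsymbol\rho),\label{t-low}\\
I(X^n;A^nC^nV)_\tau&\le I(X^n;V)+H(A^nC^n|V)_\tau\le t+n\log a .\label{t-info}
\end{align}
Now apply Theorem \ref{thm-decouple}, in the form \eqref{n-letter}, with $F=C^nV$:
\begin{align*}
I(X^n;B^nV)&\overset{a}{=}t+H(L^n|C^nV)
\overset{b}{\ge}t+n\log N-\frac2q\big(n+t+n\log a\big)\\
&\overset{c}{\ge}n\log N+\Big(1-\frac2q\Big)E_F(\boldsymbol\rho)-\frac{2n}q(1+\log a)
\overset{d}{\ge}n\log N+E_F(\boldsymbol\rho)-n\epsilon .
\end{align*}
Here $(a)$ follows from \eqref{K-split} and the chain rule, $(b)$ from \eqref{n-letter} and \eqref{t-info}, $(c)$ from \eqref{t-low} and $q\ge2$, and $(d)$ from $E_F(\boldsymbol\rho)\le n\log a$.

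Finally, consider any extensions $\eta_{x^n}$ of the signals to $B^nF$. Each is supported in the range of $T_{x^n}$ tensored with $C^nF$. Hence $\eta_{x^n}=T_{x^n}\tau_{x^n}T_{x^n}^\dagger$, where $\tau_{x^n}$ extends $\boldsymbol\rho$. The average of the $\tau_{x^n}$ also extends $\boldsymbol\rho$. With $t=H(C^nF)$ we obtain
$$ t\ge E_P(\boldsymbol\rho),\qquad I(X^n;A^nC^nF)_\tau\le H(A^nC^nF)_\tau\le t+n\log a . $$
Since $H(B^nF)=t+H(L^n|C^nF)$, steps $(b)$--$(d)$ apply with $E_P$ in place of $E_F$. This proves the lower bound in \eqref{embed-P}.
\end{proof}

\subsection{Necessity of Regularization}\label{sec-reg}

\begin{proof}[Proof of Corollary \ref{cor-reg}]
Take $\rho_1,\dots,\rho_4$ from Lemma \ref{lem-nonadd}. Enlarge their first systems to a common dimension $a$, which changes neither $E_F$ nor $E_P$. Let $\gamma>0$ be the smaller of the two gaps in that lemma. Choose $q$ so large that $2\epsilon<\gamma$, and write $\mE_j=\mE_{\rho_j}$. Theorem \ref{thm-embed}, used with $n=2$ and $n=1$, gives
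\begin{align}
K(\mE_1\otimes\mE_2)&\le2\log N+E_F(\rho_1)+E_F(\rho_2)-\gamma\notag\\
&\le K(\mE_1)+K(\mE_2)+2\epsilon-\gamma<K(\mE_1)+K(\mE_2).\label{strict}
\end{align}
In the same way, $P(\mE_3\otimes\mE_4)<P(\mE_3)+P(\mE_4)$.

We spread these violations over all block lengths by a direct sum, a device used for channels in \cite{fukuda}. Let $\mE_0$ be the source with one signal on a one-dimensional system, and put $\mE=\bigoplus_{j=0}^4\frac15\mE_j$. For a string $\mathbf j=(j_1,\dots,j_n)$, write $\mE_{\mathbf j}=\bigotimes_i\mE_{j_i}$. The source $\mE^\tenn$ is the uniform flagged mixture of the $\mE_{\mathbf j}$. Lemma \ref{lem-flag} therefore gives
$$ 2K(\mE^\tenn)-K(\mE^{\otimes2n})
=5^{-2n}\sum_{\mathbf j,\mathbf j'}\big[K(\mE_{\mathbf j})+K(\mE_{\mathbf j'})-K(\mE_{\mathbf j}\otimes\mE_{\mathbf j'})\big]. $$
Every term is nonnegative by subadditivity. The term with $\mathbf j=(1,0,\dots,0)$ and $\mathbf j'=(2,0,\dots,0)$ is positive by \eqref{strict}. By Theorem \ref{thm-coding},
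$$ \Rcr(\mE)\le\frac1{2n}K(\mE^{\otimes2n})<\frac1nK(\mE^\tenn). $$
The claim for $R_0$ follows in the same way from \eqref{HH}, using the strings $(3,0,\dots,0)$ and $(4,0,\dots,0)$.
\end{proof}

\subsection{Sources Far from the Holevo Bound}\label{sec-gap}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Here $m=1$, so each $W_k$ is a unitary on $A$ and $B=JA$. The value of $\chi$ follows from \eqref{chi}.

For achievability, let $V$ be uniform on $\mathbb Z_a$ and independent of $X$, and put $\ket{\psi_{x,v}}=T_xw_1^\dagger\ket{v}$. These vectors decompose $T_x\pi_AT_x^\dagger$. By \eqref{twirl} and the independence of the $W_k$,
$$ \E\,\psi_{X,v}=\frac1q\Big(\proj{1}\otimes\proj{v}+\sum_{k=2}^q\proj{k}\otimes\pi_A\Big). $$
This state has entropy $\log q+(1-1/q)\log a$. The upper bound follows from \eqref{K-split} and Theorem \ref{thm-coding}.

For the converse, take an $(n,\Theta)$ code with local error $\delta\le\frac12$, and put $r=\frac1n\log\Theta$. Dilate each decoder to an isometry into $B^nF$. As in the converse of \cite{polloreno}, we keep the earlier outputs when examining one position, and set $G_i=B_{<i}FU$. Then
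\begin{align*}
nr&\ge H(B^nF|U)=H(F|U)+\sum_iH(B_i|G_i)\ge\sum_iH(B_i|G_i),\\
nr&\ge I(X^n;B^nFU)\ge\sum_iI(X_i;B^nFU)\ge\sum_iI(X_i;B_iG_i).
\end{align*}
Choose $i$ uniformly and let $G$ consist of $G_i$ and $i$. This gives a state on $XBG$ with $H(B|G)\le r$ and $I(X;BG)\le r$, whose marginal on $XB$ is within $\delta$ of $\rho_{XB}$.

By Lemma \ref{lem-uhlmann}, we can replace its conditional states by exact extensions $\eta_x$ of the signals, moving the joint state by at most $\sqrt{2\delta}$ in trace distance. By Lemma \ref{lem-cont}, this changes $H(B|G)$ and $I(X;BG)$ by amounts that vanish as $\delta\to0$, uniformly in $n$ and $G$. It is thus enough to show that all exact extensions satisfy
\begin{equation}\label{tradeoff}
\frac1q\,I(X;BG)+\Big(1-\frac1q\Big)H(B|G)\ge\Big(1-\frac1q\Big)\log a .
\end{equation}

As before, $\eta_x=T_x\tau_xT_x^\dagger$ for states $\tau_x$ on $AG$. We use the notation of \eqref{blocks} with $F=G$, and put
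$$ \Delta=\frac1q\sum_kD(\sigma_{kk}\|\pi_A\otimes\bar\tau_G). $$
Lemma \ref{lem-blocks}(a) says that $\iota\ge q\Delta$. The state $\hsig$ is a uniform mixture of $q$ unitary conjugates of $\sigma$, so $H(\hsig)\le H(\sigma)+\log q$. Hence
\begin{equation}\label{H-low}
H(B|G)_\sigma\ge H(B|G)_{\hsig}-\log q=\log a-\Delta .
\end{equation}
On the other hand,
\begin{align}
I(X;BG)&\overset{a}{\ge}\frac1q\sum_kH(\sigma_{kk})-\E H(\tau_X)
\overset{b}{=}\log a+H(\bar\tau_G)-\Delta-\E H(\tau_X)\notag\\
&\overset{c}{\ge}\iota-\Delta\ge(q-1)\Delta .\label{I-low}
\end{align}
Here $(a)$ is data processing under dephasing of $J$, $(b)$ is \eqref{deficit}, and $(c)$ uses $H(\bar\tau)\le\log a+H(\bar\tau_G)$. Adding \eqref{H-low} and \eqref{I-low} with weights $1-1/q$ and $1/q$ gives \eqref{tradeoff}.
\end{proof}

\section{Conclusion}

The regularization in the formulas for visible compression of mixed states cannot be removed or truncated, with or without shared randomness. The reason is that compression contains two entanglement problems: on the sources $\mE_\rho$, the two rates reproduce the entanglement cost and the regularized entanglement of purification. The same construction gives sources whose rate exceeds the Holevo information by the largest possible amount, to leading order. We have not ruled out a limit-free expression of a different kind, although Corollary \ref{cor-cost} shows that one for $\Rcr$ would also evaluate the entanglement cost. The source in Corollary \ref{cor-reg} has very large dimension, and we do not know whether $K$ is additive for qubit sources.

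\appendices
\section{Remaining Proofs}

\subsection{Proof of Lemma \ref{lem-flag}}\label{app-flag}

\begin{proof}
An extension of a signal of $\mE_j$ is supported on $B_j\otimes F$. The average extension is therefore block diagonal, and its entropy is $H(\lambda)$ plus the average entropy of the normalized blocks. The blocks can be optimized separately, which proves the claim for $P$.

Likewise, every vector in a decomposition of a signal of $\mE_j$ lies in $B_j$, so the flag can be read from $B$. The information between the label and $BV$ then equals $H(\lambda)$ plus the same information conditioned on the flag. The conditional terms can again be optimized separately.
\end{proof}

\subsection{Direct Part of Theorem \ref{thm-coding}}\label{app-direct}

\begin{proof}
We combine classical channel simulation \cite{dur,winter02} with conditional Schumacher compression, as in \cite{hjw}. Fix an admissible decomposition and $\gamma>0$. Put $r_1=I(X;V)$, $r_2=H(B|V)$ and $\sigma_v=\E[\psi_{X,v}|V=v]$.

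The seed is a list of $\lceil2^{n(r_1+2\gamma)}\rceil$ independent sequences with distribution $p(v^n)$. The sender goes through the list and accepts an entry $v^n$ with probability
$$ \min\big\{1,\ 2^{-n(r_1+\gamma)}p(v^n|x^n)/p(v^n)\big\}. $$
She selects the first accepted entry, or the first entry if none is accepted. Let
$$ \nu_{x^n}(v^n)=\min\big\{p(v^n|x^n),\ 2^{n(r_1+\gamma)}p(v^n)\big\},\qquad z_{x^n}=\sum_{v^n}\nu_{x^n}(v^n). $$
The law of large numbers gives $\E z_{X^n}\to1$. No entry is accepted with probability at most $\exp(-2^{n\gamma}z_{x^n})$. Otherwise the selected entry has distribution $\nu_{x^n}/z_{x^n}$, which is within total variation $1-z_{x^n}$ of $p(\cdot|x^n)$. So the joint law of $X^n$ and the selected sequence approaches $p(x^n)p(v^n|x^n)$ in total variation.

Let $\Pi_{v^n}$ project onto the eigenvectors of $\bigotimes_i\sigma_{v_i}$ with eigenvalue at least $2^{-n(r_2+\gamma)}$. Its rank is at most $2^{n(r_2+\gamma)}$. Under the ideal joint law, the law of large numbers gives
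$$ \E\tr\Big[\Pi_{V^n}\bigotimes_i\psi_{X_i,V_i}\Big]=\E\tr\Big[\Pi_{V^n}\bigotimes_i\sigma_{V_i}\Big]\to1 . $$
The sender transmits the selected index and the normalized projection of $\bigotimes_i\ket{\psi_{x_i,v_i}}$ onto the range of $\Pi_{v^n}$. If the projection vanishes, she uses an arbitrary message. The receiver looks up $v^n$ and embeds that range into $B^n$. The global error tends to zero, and the rate is at most $r_1+r_2+3\gamma+o(1)$.

By \eqref{K-split}, this proves $\Rcr(\mE)\le K(\mE)$. Applying the same code to blocks of $b$ signals, and sending the fewer than $b$ remaining signals uncompressed, gives $\Rcr(\mE)\le\frac1bK(\mE^{\otimes b})$ for every $b$.
\end{proof}

\end{document}
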